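\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\x}{{\bf x}}
\newcommand{\A}{{\bf A}}
\newcommand{\ba}{{\bf a}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\X}{{\bf X}}
\newcommand{\bnu}{{\boldsymbol \nu}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Comments on the Aharonov-Bohm Effect with a Superconducting Shield
of Arbitrary Cross Section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Aharonov-Bohm phase of a magnet enclosed by a superconducting
shield in equilibrium. We use the full Ginzburg-Landau theory with the induced
magnetic field, for a cylinder or a torus of revolution with any smooth cross
section, any wall thickness and any Ginzburg-Landau parameter. Unless the flux
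of the magnet lies exactly halfway between two multiples of $h/2e$, we prove
that every superconducting ground state has no zeros, and that its winding
number $n$ is given by the nearest multiple. The phase of the electron is then
$\pi n+\tau(\Theta_m-\pi n)$, where $\Theta_m$ is the phase without the shield
and $0<\tau<1$.

We give an explicit lower bound for $\tau$. For the cylinder it depends only on
two areas, measured in units of the penetration length, and it is the best
possible. It follows that no such shield removes the Aharonov-Bohm effect: the
phase factor is trivial with the shield if and only if it is trivial without
it. This corrects a claim of Shigemoto and Uehara. For a thick wall we also give
an explicit upper bound, which makes the phase exponentially close to $0$ or
$\pi$.
\end{abstract}

\section{Introduction}

In 1959, Aharonov and Bohm predicted that a magnetic flux shifts the phase of an
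electron which never enters the magnetic field~\cite{AB}. To answer the
objection that the observed shifts were due to stray fields, Tonomura
{\it et al.} covered a toroidal magnet with a superconductor, and found the
phase shifts $0$ and $\pi$~\cite{Tonomura1,Tonomura2}.

Shigemoto and Uehara~\cite{SU} attributed the effect to the gauge invariant,
divergence-free part of the vector potential. They argued from the
Ginzburg-Landau theory that a superconducting shield confines this part, so that
there should be no effect in the setting of Tonomura {\it et al.} This conflicts
with the usual explanation by flux quantization~\cite{Byers}. The corrections
to flux quantization for a circular cylinder with a finite wall are also
classical~\cite{Bardeen,Keller}. O'Raifeartaigh, Straumann and Wipf~\cite{OSW}
treated a solenoid inside a thick circular shield in the London approximation,
and obtained the phase $\pi n$ with $n$ the nearest integer. These calculations
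for the cylinder start from a symmetric state without vortices. The rigorous
analysis of the experiment by Ballesteros and Weder~\cite{BW} concerns the
electron wave packet, and takes the enclosed flux as given.

For general shapes there are rigorous results in various limits: a small
penetration length in the London theory~\cite{ERW}, a large Ginzburg-Landau
parameter~\cite{RS}, small holes~\cite{BGIR}, and thin domains~\cite{HK}.
Kachmar and Pan~\cite{KP} proved the periodicity of the Ginzburg-Landau energy
in the flux of a thin solenoid, and the oscillation between normal and
superconducting states. For the linearized problem, the zeros at half-integer
flux were described in~\cite{BR,HHOO}, the lowest Floquet eigenvalue was shown
to be simple away from half-integers under a reflection symmetry in~\cite{HH},
and isoperimetric inequalities for the eigenvalue were given in~\cite{GK,MPS}.

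We have not found an earlier result which excludes vortices, fixes the winding
number or bounds the Aharonov-Bohm phase in the nonlinear theory for a general
cross section, with no small or large parameter. We do this in Theorems 1--3.
Some of our tools are known: the estimate of the kinetic energy along closed
level curves, used for the linear problem by Colbois and Savo~\cite{CS},
Talenti's level set method~\cite{Talenti}, and Toupin's energy
inequality~\cite{Toupin}. The main new step is Eq.(\ref{main}), which includes
the induced field and shows that any zero of the order parameter can be filled
in with a gain of energy.

We now fix the setting. The shield is either an infinite cylinder, or a torus
obtained by a rotation around the $z$-axis. Its cross section is
$S=\Omega\setminus\overline{\Omega}_0$, where $\Omega$ and $\Omega_0$ are
bounded, smooth, simply connected plane domains with
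$\overline{\Omega}_0\subset\Omega$. For the torus, $\overline{\Omega}$ lies in
the half plane $\rho>0$ of the cylindrical coordinates. We put
\begin{equation}
w=1 \ \ \text{(cylinder)},\qquad w=\rho \ \ \text{(torus)},\qquad
w_-=\min_{\overline{\Omega}}w,\qquad w_+=\max_{\overline{\Omega}}w .
\end{equation}
The magnet has the same symmetry as the shield. Its field is fixed,
perpendicular to the cross section and confined to the cavity $\Omega_0$. We
denote its flux by $\Phi_m$ and its smooth vector potential by $\A^m$.

The unit of length is the bulk penetration length $\lambda$, the unit of the
order parameter $\psi$ is its bulk value, and the unit of the vector potential
is $\hbar/(-2e\lambda)$. The flux quantum is then $2\pi$. We decompose the
vector potential as $\A=\A^m+\ba$, and write
$b=\curl\ba=\partial_1a_2-\partial_2a_1$ for the induced field. The
Ginzburg-Landau free energy per unit length, or per unit angle, is
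\begin{equation}
G(\psi,\ba)=\int_S w\left[\,|(\nabla-i\A)\psi|^2+V(|\psi|^2)\right]
+\int_\Omega w\,b^2,\qquad V(\sigma)=\frac{\kappa^2}{2}(1-\sigma)^2 ,
\label{G}
\end{equation}
with any $\kappa>0$. We omit the area element in integrals over plane regions.
A ground state is a minimizer of $G$ over all $\psi\in H^1(S)$ and
$\ba\in H^1(\Omega)$, and $G_{\min}$ is its energy. In Appendix A we show that
every minimizer of the three-dimensional free energy reduces to such a ground
state, and that its magnetic field vanishes outside the shield. Thus no symmetry
of the state is assumed.

The electron is a test charge, with half the charge of a Cooper pair. When it
goes once around $\Omega$, it acquires the phase
\begin{equation}
\Theta=\frac{\Phi}{2},\qquad
\Phi=\oint_{\partial\Omega}\A\cdot\dd\x=\Phi_m+\int_\Omega b ,
\label{phase}
\end{equation}
while the phase without the shield is $\Theta_m=\Phi_m/2$. Throughout we write
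\begin{equation}
\Phi_m=2\pi n+\delta,\qquad n\in\ZZ,\qquad |\delta|\le\pi .
\end{equation}

\section{The Aharonov-Bohm effect in shielded settings}

\subsection{The setting with a given density}

We first review the London problem with a prescribed density $\sigma$, which
supplies our comparison states. We call $\sigma$ admissible if it is positive
and $C^1$ on $\overline{S}$, and smooth in $S$. We define
\begin{equation}
C(\sigma)=\min\left\{\int_S\frac{|\nabla u|^2}{w\sigma}+\int_\Omega\frac{u^2}{w}
\ :\ u\in H^1_0(\Omega),\ u=1\text{ on }\Omega_0\right\}.
\label{C}
\end{equation}
The unique minimizer $u$ satisfies
\begin{equation}
\nabla\cdot\X=-\frac{u}{w}\quad\text{in }S,\qquad \X=-\frac{\nabla u}{w\sigma}.
\label{ueq}
\end{equation}
It is $C^1$ on $\overline{S}$ and smooth in $S$, and the maximum principle gives
$0<u<1$ in $S$. Let $\bnu$ denote the outer normal of the enclosed region.
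Integrating $\nabla\cdot(u\X)$ over $S$, we get
$\oint_{\partial\Omega_0}\X\cdot\bnu\,\dd l=C-\int_{\Omega_0}1/w$. Then
Eq.(\ref{ueq}) gives
\begin{equation}
\oint_{\partial U}\X\cdot\bnu\,\dd l=C-\int_U\frac{u}{w}
\label{flux}
\end{equation}
for every $C^1$ region $U$ with $\Omega_0\subset U\subset\Omega$. We define the
transmission factor by
\begin{equation}
\tau(\sigma)=1-\frac{1}{C}\int_\Omega\frac{u}{w}
=\frac1C\oint_{\partial\Omega}|\X|\,\dd l ,\qquad 0\le\tau(\sigma)<1 .
\label{tau}
\end{equation}

Consider a state $\psi=\sqrt{\sigma}\,e^{i\theta}$ whose phase increases by
$2\pi N$ around the cavity. We put $\Q=\A-\nabla\theta$ and
$\delta_N=\Phi_m-2\pi N$. Then
\begin{equation}
\curl\Q=b\quad\text{in }S,\qquad
\oint_{\partial\Omega_0}\Q\cdot\dd\x=\delta_N+\int_{\Omega_0}b .
\label{fluxoid}
\end{equation}
With $\nabla^\perp=(-\partial_2,\partial_1)$, the Stokes theorem for $u\Q$ on
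$S$ gives
\begin{equation}
\delta_N=-\int_S\nabla^\perp u\cdot\Q-\int_\Omega u\,b .
\end{equation}
By the Cauchy-Schwarz inequality,
\begin{equation}
\int_S w\sigma|\Q|^2+\int_\Omega w\,b^2\ \ge\ \frac{\delta_N^2}{C(\sigma)},
\label{london}
\end{equation}
with equality if and only if
\begin{equation}
\Q=-\frac{\delta_N}{C}\,\frac{\nabla^\perp u}{w\sigma},\qquad
b=-\frac{\delta_N}{C}\,\frac{u}{w}.
\label{optimal}
\end{equation}
There is a state with these $\Q$ and $b$. Indeed, they satisfy
Eq.(\ref{fluxoid}) by Eqs.(\ref{ueq}) and (\ref{flux}). If we choose $\ba$ with
$\curl\ba=b$, then $\A-\Q$ is curl-free in $S$ with circulation $2\pi N$, so it
is the gradient of a phase $\theta$ for which $e^{i\theta}$ is single-valued.

Taking $N=n$, we conclude that
\begin{equation}
G_{\min}\le E(\sigma):=\int_S w\left[\,|\nabla\sqrt{\sigma}|^2+V(\sigma)\right]
+\frac{\delta^2}{C(\sigma)}
\label{E}
\end{equation}
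for every admissible $\sigma$.

\subsection{The ground state in the setting of Tonomura {\it et al.}}

We now take any ground state $(\psi,\ba)$, which at this stage may have
vortices or lines of zeros. In the gauge of Appendix A, $\psi$ is $C^1$ on
$\overline{S}$ and smooth in $S$, $\A$ is continuous on $\overline{\Omega}$, and
$f=|\psi|\le1$. If $\delta=0$, then $G_{\min}=E(1)=0$. Hence $f=1$, $\Q=0$ and
$b=0$, and the winding number is $n$. In the following we assume $\delta\ne0$.

We fill in the zeros by choosing the admissible density
\begin{equation}
\sigma=f^2+\varepsilon^2,\qquad 0<\varepsilon\le1 ,
\end{equation}
and we let $u$ and $C$ belong to this $\sigma$. Where $\psi\neq0$, the fields
$\nabla f$ and $\Q=\A-\nabla\theta$ are well defined. Where $\psi=0$, we set both
equal to zero. Since $\nabla\psi=0$ almost everywhere on the zero set, we have
almost everywhere
\begin{equation}
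|(\nabla-i\A)\psi|^2=|\nabla f|^2+f^2|\Q|^2,\qquad
|\nabla\sqrt{\sigma}|^2=|\nabla f|^2-\frac{\varepsilon^2|\nabla f|^2}{\sigma}.
\label{split}
\end{equation}
The last term is the energy gained by filling in the zeros. We will show that
the current around the cavity takes back at most the fraction $\delta^2/\pi^2$
of this gain, up to terms of order $\varepsilon^2$.

We put $k=|\delta|/\pi$ and define the bounded function $M\ge0$ by
\begin{equation}
\sigma M^2=k^2\,\frac{\varepsilon^2|\nabla f|^2}{\sigma}+f^2|\Q|^2
+\varepsilon^2|\A|^2 .
\label{M}
\end{equation}
For every smooth closed curve $\Gamma$ in $S$, whether or not it meets or
encloses zeros of $\psi$, we have the loop inequality
\begin{equation}
\oint_\Gamma M\,\dd l\ \ge\
\min\left\{|\delta|,\ \dist\Big(\oint_\Gamma\A\cdot\dd\x,\,2\pi\ZZ\Big)\right\}.
\label{loop}
\end{equation}
Its proof is given in Appendix B.

We apply it to the level curves of $u$. For $0<t<1$, the set $U_t=\{u>t\}$
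contains $\overline{\Omega}_0$. By Sard's theorem, for almost every $t$ its
boundary consists of finitely many smooth closed curves in $S$. By the Stokes
theorem, the circulations of $\A$ along these curves add up to
$\Phi_m+\int_{U_t}b$. The function $\min\{|\delta|,\dist(\,\cdot\,,2\pi\ZZ)\}$
is subadditive, and $\dist(\Phi_m,2\pi\ZZ)=|\delta|$. Summing Eq.(\ref{loop})
over the curves, we therefore get
\begin{equation}
\oint_{\partial U_t}M\,\dd l\ \ge\ |\delta|-\int_{U_t}|b| .
\end{equation}
We integrate over $t$ and use the coarea formula to obtain
\begin{equation}
|\delta|\le\int_S|\nabla u|\,M+\int_\Omega u\,|b| .
\label{coarea}
\end{equation}
We multiply this by $2|\delta|/C$ and use
\begin{align}
\frac{2|\delta|}{C}|\nabla u|M&\le w\sigma M^2
+\frac{\delta^2}{C^2}\frac{|\nabla u|^2}{w\sigma},\\
\frac{2|\delta|}{C}\,u|b|&=w\,b^2+\frac{\delta^2}{C^2}\frac{u^2}{w}
-w\Big(|b|-\frac{|\delta|u}{Cw}\Big)^2 .
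\end{align}
By Eq.(\ref{C}), the result is
\begin{equation}
\frac{\delta^2}{C}+{\cal R}\le\int_S w\sigma M^2+\int_\Omega w\,b^2,\qquad
{\cal R}=\int_\Omega w\Big(|b|-\frac{|\delta|u}{Cw}\Big)^2 .
\label{R}
\end{equation}
As $f\le1$, we have $V(\sigma)\le V(f^2)+\kappa^2\varepsilon^4/2$. Inserting
Eqs.(\ref{split}), (\ref{M}) and (\ref{R}) into the definition of $E$, we find
\begin{equation}
E(\sigma)+{\cal R}\le G(\psi,\ba)
-(1-k^2)\,\varepsilon^2\int_S\frac{w|\nabla f|^2}{\sigma}
+\varepsilon^2\int_S w\Big(|\A|^2+\frac{\kappa^2\varepsilon^2}{2}\Big).
\label{compare}
\end{equation}
But $G(\psi,\ba)=G_{\min}\le E(\sigma)$ by Eq.(\ref{E}). This gives our main
inequality
\begin{equation}
\Big(1-\frac{\delta^2}{\pi^2}\Big)\int_S\frac{w|\nabla f|^2}{f^2+\varepsilon^2}
+\frac{\cal R}{\varepsilon^2}\ \le\
\int_S w\Big(|\A|^2+\frac{\kappa^2\varepsilon^2}{2}\Big).
\label{main}
\end{equation}

Suppose that $|\delta|<\pi$ and that $\psi$ is not identically zero. By
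Eq.(\ref{main}), the gradient of $\log(f+\varepsilon)$ stays bounded in $L^2(S)$
as $\varepsilon\to0$. The function itself stays bounded on a small disc where
$f$ is bounded away from zero. Since $S$ is connected, the Poincar\'e inequality
bounds it in $H^1(S)$, and so $\log f\in H^1(S)$. Trudinger's
theorem~\cite{Trudinger} implies that $e^{q|v|}$ is integrable for every $q>0$
and every $H^1$ function $v$ on a bounded smooth plane domain. Hence
\begin{equation}
\int_S\frac{1}{f^2}<\infty .
\label{finite}
\end{equation}
If $f(\x_0)=0$ at some $\x_0\in\overline{S}$, then
$f(\x)\le{\rm const.}\,|\x-\x_0|$, and this integral diverges. Therefore $\psi$
has no zeros on $\overline{S}$.

Now $f^2$ itself is admissible, and $\psi$ has a winding number $N$. From
Eqs.(\ref{london}) and (\ref{E}) with $\sigma=f^2$, we get
\begin{equation}
E(f^2)+\frac{\delta_N^2-\delta^2}{C(f^2)}\le G(\psi,\ba)\le E(f^2).
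\end{equation}
Since $|\delta_N|>|\delta|$ for $N\ne n$, we must have $N=n$, with equality in
Eq.(\ref{london}). Then Eqs.(\ref{optimal}) and (\ref{tau}) give
$\int_\Omega b=-(1-\tau(f^2))\,\delta$. If instead $\psi$ is identically zero,
minimality gives $b=0$. We have thus proved the following.

\medskip\noindent
{\bf Theorem 1.} {\it Let $|\delta|<\pi$. For any cross section and any
$\kappa>0$, every ground state is either normal, with $\psi=0$ and $b=0$, or has
no zeros on $\overline{S}$ and has the winding number $n$. The Aharonov-Bohm
phase is
\begin{equation}
\Theta=\pi n+\tau\,(\Theta_m-\pi n),
\label{law}
\end{equation}
where $\tau=1$ in the normal state, and $\tau=\tau(|\psi|^2)<1$ otherwise.}

\subsection{The best possible shield}

The factor $\tau$ depends on the unknown density, but we can bound it from below
by the geometry alone. We define two radii $r<R$ by
\begin{equation}
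\pi r^2=\frac{w_+^2}{w_-}\,s_0,\quad \pi R^2=\frac{w_+^2}{w_-}\,s_1,\qquad
s_0=\int_{\Omega_0}\frac1w,\quad s_1=\int_{\Omega}\frac1w .
\label{radii}
\end{equation}
For the cylinder, $\pi r^2$ and $\pi R^2$ are simply the areas of $\Omega_0$ and
$\Omega$. With the modified Bessel functions $I_\nu$ and $K_\nu$, we put
\begin{equation}
\tau_*(r,R)=\frac{2}{r^2\left[K_2(r)I_0(R)-I_2(r)K_0(R)\right]},
\label{taustar}
\end{equation}
and abbreviate it by $\tau_*$. In Appendix C we show that $0<\tau_*<1$, and that
every admissible $\sigma$ bounded by a constant $\sigma_+$ satisfies
\begin{equation}
\tau(\sigma)\ge\tau_*\big(r\sqrt{\sigma_+},\,R\sqrt{\sigma_+}\big).
\label{iso}
\end{equation}
Equality holds for the cylinder with concentric circles and
$\sigma=\sigma_+=1$, which is the classical London solution.

For $|\delta|<\pi$, we take $\sigma=f^2$ and $\sigma_+=1$, and obtain
$\tau_*\le\tau\le1$ in Eq.(\ref{law}). The case $|\delta|=\pi$ is not covered by
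Theorem 1. There Eq.(\ref{main}) still gives ${\cal R}\to0$ as
$\varepsilon\to0$, and Eqs.(\ref{tau}) and (\ref{iso}) with
$\sigma_+=1+\varepsilon^2$ give
\begin{equation}
|\Phi-\Phi_m|\le\int_\Omega|b|
=\lim_{\varepsilon\to0}\pi\left[1-\tau(f^2+\varepsilon^2)\right]
\le\pi(1-\tau_*).
\label{half}
\end{equation}

The observable size of the effect is $\dist(\Theta,2\pi\ZZ)$, and there are
three cases. If $|\delta|<\pi$ and $n$ is even, it equals $\tau|\delta|/2$,
compared with $|\delta|/2$ without the shield. If $|\delta|<\pi$ and $n$ is odd,
it equals $\pi-\tau|\delta|/2$, which is at least the unshielded value
$\pi-|\delta|/2$. If $|\delta|=\pi$, the unshielded value is $\pi/2$, and by
Eq.(\ref{half}) the shield lowers it by at most $(1-\tau_*)\pi/2$. In each case
at least the fraction $\tau_*$ of the effect remains.

To see that this fraction cannot be raised, we take the cylinder with concentric
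circles, fix $\kappa$, and let $\Phi_m=\delta\to0$ by scaling $\A^m$. Then
$G_{\min}\le\delta^2/C(1)\to0$, so $f\to1$ in $L^2(S)$. The functions $f$ are
uniformly Lipschitz by Appendix A, so the convergence is uniform. The minimum
and the minimizer in Eq.(\ref{C}) are continuous under uniform convergence of
$\sigma$. Hence $\tau\to\tau(1)=\tau_*$, and we reach the following conclusion.

\medskip\noindent
{\bf Theorem 2.} {\it For any cross section, any $\kappa>0$ and any flux
$\Phi_m$, every ground state satisfies
\begin{equation}
\dist(\Theta,2\pi\ZZ)\ \ge\ \tau_*(r,R)\,\dist(\Theta_m,2\pi\ZZ),
\label{nogo}
\end{equation}
and $e^{i\Theta}=1$ holds if and only if $e^{i\Theta_m}=1$. For $|\delta|<\pi$ we
have $\tau\ge\tau_*(r,R)$ in Eq.(\ref{law}). Among cylinders with given areas of
$\Omega_0$ and $\Omega$, the constant $\tau_*(r,R)$ is the best possible for each
$\kappa$.}

\subsection{The thick shield}

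We finally bound $\tau$ from above, again without any assumption on the state.
Suppose that there is a convex set $H\supset\Omega_0$ with perimeter $P$, such
that $H_\zeta=\{\x:\dist(\x,H)<\zeta\}$ is contained in $\Omega$ for $\zeta=d$,
where $d\ge1$. For a convex cavity, we can take $d$ to be the minimal thickness
of the wall. We put
\begin{equation}
\eta=\frac{1}{w_-s_0},\qquad
\gamma=\pi^2\eta\left(\frac{1}{\sqrt2\,\kappa}+\frac{2}{\kappa^2P}\right),
\label{gamma}
\end{equation}
and assume $\gamma\le1/4$. For the cylinder, $1/\eta$ is the area of the cavity,
so this holds for every sufficiently large cavity.

As $C(1)\ge s_0$, Eq.(\ref{E}) gives $G_{\min}\le\pi^2/s_0$. The function
$g=1-f$ satisfies $0\le g\le1-f^2$, and so
\begin{equation}
\int_S\Big(|\nabla g|^2+\frac{\kappa^2}{2}g^2\Big)\le\pi^2\eta .
\label{small}
\end{equation}
For $0<\zeta<d$, the boundary $\Gamma_\zeta$ of $H_\zeta$ is a closed $C^1$
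curve in $S$ of length $P+2\pi\zeta$. Let $f_-(\zeta)$ be the minimum of $f$ on
it. The total variation of $g^2$ along a closed curve is at least twice its
oscillation. Therefore
\begin{align}
(1-f_-)^2&\le\frac1P\oint_{\Gamma_\zeta}g^2\,\dd l
+\oint_{\Gamma_\zeta}g|\nabla g|\,\dd l \nonumber\\
&\le\left(\frac{2}{\kappa^2P}+\frac{1}{\sqrt2\,\kappa}\right)
\oint_{\Gamma_\zeta}\Big(|\nabla g|^2+\frac{\kappa^2}{2}g^2\Big)\dd l .
\end{align}
With Eq.(\ref{small}), this gives $\int_0^d(1-f_-)^2\dd\zeta\le\gamma$. As
$\gamma<d$, the ground state is not normal. The Cauchy-Schwarz and triangle
inequalities also give
\begin{equation}
\int_0^{d-1}f_-\,\dd\zeta\ge d-1-\sqrt{\gamma d},\qquad
\int_{d-1}^{d}f_-^2\,\dd\zeta\ge(1-\sqrt{\gamma})^2\ge\frac14 .
\label{fmin}
\end{equation}

Let $|\delta|<\pi$, so that $f>0$ by Theorem 1. We let $u$, $\X$, $C$ and $\tau$
belong to $\sigma=f^2$, and define
\begin{equation}
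F(\zeta)=\int_{\Omega\setminus H_\zeta}\frac1w
\Big(\frac{|\nabla u|^2}{f^2}+u^2\Big)\le C .
\end{equation}
Integrating $\nabla\cdot(u\X)$ over $\Omega\setminus H_\zeta$, we get
\begin{equation}
F(\zeta)=\oint_{\Gamma_\zeta}u\,\X\cdot\bnu\,\dd l
\le\frac{1}{2f_-}\oint_{\Gamma_\zeta}\frac1w
\Big(\frac{|\nabla u|^2}{f^2}+u^2\Big)\dd l=-\frac{F'(\zeta)}{2f_-(\zeta)} .
\end{equation}
By the first inequality of Eq.(\ref{fmin}), it follows that
\begin{equation}
F(d-1)\le C\exp\big(2-2d+2\sqrt{\gamma d}\big).
\label{decay}
\end{equation}
On the other hand, Eqs.(\ref{flux}) and (\ref{tau}) give
$\tau C\le\oint_{\Gamma_\zeta}\X\cdot\bnu\,\dd l$. By the Cauchy-Schwarz
inequality,
\begin{equation}
\tau^2C^2f_-(\zeta)^2\le-\frac{P+2\pi d}{w_-}\,F'(\zeta).
\end{equation}
We integrate this from $d-1$ to $d$, and use Eqs.(\ref{fmin}) and (\ref{decay})
together with $C\ge s_0$. This gives the following.

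\medskip\noindent
{\bf Theorem 3.} {\it Suppose that $\Omega_0\subset H$ and $H_d\subset\Omega$,
with $H$ convex, $d\ge1$ and $\gamma\le1/4$. Then every ground state is
superconducting. For $|\delta|<\pi$, we have
$|\Theta-\pi n|=\tau|\delta|/2$ with}
\begin{equation}
\tau_*(r,R)\ \le\ \tau\ \le\
2\sqrt{\eta\,(P+2\pi d)}\ \exp\big(1-d+\sqrt{\gamma d}\big).
\label{two}
\end{equation}

For the cylinder with concentric circles, $R=r+d$, and $\tau_*$ behaves as
${\rm const.}\sqrt{d}\,e^{-d}$ when $d\to\infty$ at fixed $r$. Hence
$\log\tau=-d+O(\sqrt d)$, and the leading exponent in the upper bound cannot be
improved.

\section{Summary and Discussions}

We have shown that a superconducting shield in equilibrium moves the
Aharonov-Bohm phase toward the nearest multiple of $\pi$, whenever this multiple
is unique. It does so without forming any vortex. It never overshoots, and it
reaches that multiple only if the phase was already there. At least the fraction
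$\tau_*$ of the original effect survives for every flux. For odd $n$ the shield
does not weaken the effect at all, and a thick shield makes it almost maximal.
This agrees with the two values $0$ and $\pi$ found by Tonomura {\it et al.}

We can now locate the error in~\cite{SU}. The field which becomes massive in the
wall is $\Q=\A-\nabla\theta$, and not the divergence-free part of $\A$. The
phase $\theta$ of the condensate is in general not single-valued, so it is not a
gauge function with zero circulation. On the outer surface we have
\begin{equation}
\oint_{\partial\Omega}\A\cdot\dd\x
=\oint_{\partial\Omega}\nabla\theta\cdot\dd\x+\oint_{\partial\Omega}\Q\cdot\dd\x
=2\pi n+\tau\delta ,
\end{equation}
and the Meissner effect suppresses only the last term. Also, $\A$ is regular on
the whole cross section, so the Stokes theorem holds there, whether or not the
electron can enter it. The absence of the effect claimed in~\cite{SU} is
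recovered only for even $n$, and then only if $\delta=0$ or in the limit
$\tau\to0$.

Our results concern global minimizers of the Ginzburg-Landau energy. A
metastable state may have another winding number or trapped vortices. At
$|\delta|=\pi$ we have proved Eq.(\ref{nogo}) but not the absence of zeros, and
lines of zeros do occur there in the linearized problem~\cite{BR,HHOO}. We have
not treated shields which are neither cylinders nor bodies of revolution, nor
the response of the shield to the field of the electron itself, which is
discussed in~\cite{OSW,Wang,Kang}.

\appendix

\section{The ground states in two and three dimensions}

The existence and regularity of ground states follow by the standard argument,
see~\cite{SS} for $w=1$ and no cavity. As $\Omega$ is simply connected, we can
choose the gauge $\ba=\nabla^\perp\chi$, where $\triangle\chi=b$ in $\Omega$ and
$\chi=0$ on $\partial\Omega$. Then the $L^2$ norm of $b$ controls the $H^1$ norm
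of $\ba$. A minimizing sequence is therefore bounded in $H^1$, and a weak limit
is a minimizer because $H^1$ is compactly embedded in $L^4$. Replacing $\psi$ by
$\psi/\max(1,|\psi|)$ does not raise the kinetic term, and lowers $V$ where
$|\psi|>1$. Hence $|\psi|\le1$.

The Euler-Lagrange equations are
\begin{align}
&-\nabla^\perp(wb)=w\,{\rm Im}\left[\bar\psi(\nabla-i\A)\psi\right]1_S
\quad\text{in }\Omega, \label{EL1}\\
&-(\nabla-i\A)\cdot\left[w(\nabla-i\A)\psi\right]
=\kappa^2w(1-|\psi|^2)\psi\quad\text{in }S, \label{EL2}
\end{align}
with $\bnu\cdot(\nabla-i\A)\psi=0$ on $\partial S$. Eq.(\ref{EL1}) gives
$b\in H^1(\Omega)$, so $\ba\in H^2(\Omega)$ and $\A$ is continuous. The elliptic
estimates for the Neumann problem~\cite{Grisvard}, applied to Eq.(\ref{EL2}),
give first $\psi\in H^2(S)$ and then $\psi\in W^{2,q}(S)$ for all $q<\infty$.
Thus $\psi\in C^1(\overline{S})$. Since $G_{\min}\le G(0,0)$, its $C^1$ norm is
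bounded in terms of the geometry, $\kappa$ and the $C^1$ norm of $\A^m$.
Iterating the interior estimates shows that $\psi$ and $\ba$ are smooth in $S$.

For the torus, let $T$ be the solid wall obtained by rotating $S$. The
three-dimensional free energy is
\begin{equation}
G_3=\int_T\left[\,|(\nabla-i\A)\psi|^2+V(|\psi|^2)\right]\dd^3x
+\int_{{\mathbb R}^3}|\nabla\times\ba|^2\,\dd^3x ,
\end{equation}
where $\psi\in H^1(T)$ and $\ba\in H^1_{\rm loc}({\mathbb R}^3)$ have no
prescribed symmetry. We use $(x_1,x_2)=(z,\rho)$ on each half plane of constant
angle $\varphi$, so that $b=(\nabla\times\ba)_\varphi$. For almost every
$\varphi$, the restriction of $(\psi,a_z,a_\rho)$ is of class $H^1$. Let
$G[\varphi]$ be its energy (\ref{G}). Then
\begin{align}
G_3=\int_0^{2\pi}G[\varphi]\,\dd\varphi
&+\int_T\big|(\rho^{-1}\partial_\varphi-iA_\varphi)\psi\big|^2\dd^3x
+\int_{\rm outside}(\nabla\times\ba)_\varphi^2\,\dd^3x \nonumber\\
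&+\int_{{\mathbb R}^3}\left[(\nabla\times\ba)_\rho^2
+(\nabla\times\ba)_z^2\right]\dd^3x\ \ge\ 2\pi G_{\min},
\label{slice}
\end{align}
where ``outside'' means $(z,\rho)\notin\Omega$.

This bound is attained. We take a ground state of $G$ and extend $b$ by zero.
The field $b\,{\bf e}_\varphi$ is divergence-free with compact support. Its
Biot-Savart potential is axisymmetric and has no $\varphi$ component. On
$\Omega$ this potential differs from $\ba$ by a gradient, which we absorb into
the phase of $\psi$. The resulting state has $G_3=2\pi G_{\min}$.

Therefore, for every minimizer of $G_3$, almost every slice is a ground state of
$G$, and the last three integrals in Eq.(\ref{slice}) vanish. Then $|\psi|$ does
not depend on $\varphi$. The induced field points along ${\bf e}_\varphi$ and is
divergence-free, so it does not depend on $\varphi$ either, and it vanishes
outside. Any exterior loop which links the torus once gives the phase
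(\ref{phase}). For the cylinder, the same proof applies with $z$ in place of
$\varphi$, to states which are periodic in $z$ with any period.

\section{The loop inequality}

We prove Eq.(\ref{loop}). Let $\ell$ be its right-hand side. We may assume
$\ell>0$, and we have $\ell/k\le\pi$ because $\ell\le|\delta|$. We parametrize
$\Gamma$ by the arc length $0\le l\le L$, and define the angle $\beta$ by
\begin{equation}
\cos\beta=\frac{f}{\sqrt\sigma},\qquad \sin\beta=\frac{\varepsilon}{\sqrt\sigma}.
\end{equation}
It is a Lipschitz function of $l$. Away from the zeros of $\psi$ we have
$|\beta'|\le\varepsilon|\nabla f|/\sigma$. On the zeros $\beta=\pi/2$, so
$\beta'=0$ almost everywhere on them.

We construct two functions $\vartheta_1$ and $\vartheta_2$ which vanish at
$l=0$. Since $\oint_\Gamma|\A|\,\dd l\ge\ell$, the function
\begin{equation}
\vartheta_2(l)=\frac{\ell}{k}\,
\frac{\int_0^l|\A|\,\dd l'}{\int_0^L|\A|\,\dd l'}
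\label{theta2}
\end{equation}
satisfies $0\le k\vartheta_2'\le|\A|$ and $\vartheta_2(L)=\ell/k$. If $\psi$ has
no zero on $\Gamma$, the circulations of $\Q$ and $\A$ differ by a multiple of
$2\pi$, so $\oint_\Gamma|\Q|\,\dd l\ge\ell$. We then define $\vartheta_1$ by
Eq.(\ref{theta2}) with $\Q$ in place of $\A$. If $\psi$ has a zero on $\Gamma$,
we place $l=0$ at this zero and put $\vartheta_1=0$. In both cases
$0\le k\vartheta_1'\le|\Q|$.

Now consider the Lipschitz path
\begin{equation}
Z(l)=\left(\cos\beta\,e^{i\vartheta_1},\ \sin\beta\,e^{i\vartheta_2}\right)
\end{equation}
on the unit sphere of ${\mathbb C}^2$. It satisfies $Z(L)=e^{i\ell/k}Z(0)$. In
the second case this is because the first component vanishes at both ends. The
real inner product of the end points is $\cos(\ell/k)$. As $\ell/k\le\pi$, their
distance on the sphere is $\ell/k$, and the path is at least this long. On the
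other hand, by Eq.(\ref{M}), almost everywhere
\begin{equation}
k^2|Z'|^2=k^2\beta'^2+\cos^2\!\beta\,(k\vartheta_1')^2
+\sin^2\!\beta\,(k\vartheta_2')^2\le M^2 .
\end{equation}
Hence $\oint_\Gamma M\,\dd l\ge k\int_0^L|Z'|\,\dd l\ge\ell$, which is
Eq.(\ref{loop}).

\section{The isoperimetric inequality for the shield}

We prove Eq.(\ref{iso}). For $0<t<1$ and $U_t=\{u>t\}$, we put
\begin{equation}
s(t)=\int_{U_t}\frac1w,\qquad J(t)=C-\int_{U_t}\frac uw .
\end{equation}
Their limits are $s(0)=s_1$, $s(1)=s_0$, $J(0)=\tau C$ and $J(1)=C-s_0$. At a
critical point of $u$ in $S$, Eq.(\ref{ueq}) gives $\triangle u=\sigma u>0$. So
the critical points lie locally on a smooth curve, and have zero area. By the
coarea formula, $s$ and $J$ are then absolutely continuous, and for almost every
$t$
\begin{equation}
-s'=\oint_{\partial U_t}\frac{\dd l}{w|\nabla u|},\qquad J'=-t\,s',\qquad
J=\oint_{\partial U_t}\frac{|\nabla u|}{w\sigma}\,\dd l ,
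\end{equation}
where the last relation is Eq.(\ref{flux}). The area of $U_t$ is at least
$w_-s$. The isoperimetric inequality in the plane and the Cauchy-Schwarz
inequality give
\begin{equation}
\frac{4\pi w_-s}{w_+^2}\le\Big(\oint_{\partial U_t}\frac{\dd l}{w}\Big)^2
\le-\sigma_+J\,s' .
\label{isop}
\end{equation}
Thus $-Js'\ge c\,s$, with $c=4\pi w_-/(w_+^2\sigma_+)$.

Let $y(s)$ be the solution of
\begin{equation}
c\,s\,y''=y,\qquad y(s_0)=s_0,\qquad y'(s_0)=1 .
\label{ode}
\end{equation}
For $s>s_0$ it is positive and $y'>1$. The function
$W(t)=y'(s(t))\,J(t)+t\,y(s(t))$ satisfies, almost everywhere,
\begin{equation}
W'=y''s'J+y=y\left(1+\frac{Js'}{c\,s}\right)\le0 .
\end{equation}
Therefore $y'(s_1)\,\tau C=W(0)\ge W(1)=C$, that is, $\tau\ge1/y'(s_1)$.

To evaluate this, we put $x=2\sqrt{s/c}$ and $v(x)=y'(s)$. The points $s_0$ and
$s_1$ correspond to $x_0=r\sqrt{\sigma_+}$ and $x_1=R\sqrt{\sigma_+}$.
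Eq.(\ref{ode}) becomes $y=c\,x\,v_x/2$, which gives
\begin{equation}
v_{xx}+\frac{v_x}{x}=v,\qquad v(x_0)=1,\qquad v_x(x_0)=\frac{x_0}{2}.
\end{equation}
By the identities $K_2I_0-I_2K_0=2/x^2$ and $K_2I_1+I_2K_1=1/x$, the solution is
\begin{equation}
v(x)=\frac{x_0^2}{2}\left[K_2(x_0)I_0(x)-I_2(x_0)K_0(x)\right].
\end{equation}
Hence $1/y'(s_1)=\tau_*(x_0,x_1)$, and this number lies between $0$ and $1$.
This proves Eq.(\ref{iso}).

For $w=\sigma=\sigma_+=1$ and concentric circles, $u$ is radial, and it is
decreasing by Eqs.(\ref{flux}) and (\ref{tau}). The sets $U_t$ are discs, both
inequalities in Eq.(\ref{isop}) are equalities, and $\tau(1)=\tau_*(r,R)$.

\end{document}
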